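\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\frakS}{\mathfrak S}
\newcommand{\C}{\mathcal C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\gate}{\mathfrak g}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubset}
\newcommand{\sep}[1]{\,\big|_{#1}\,}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cur}{Cur}

\title[Sharp combination theorems]{Sharp combination theorems for hierarchically quasiconvex subgroups and for geometric subgroups of mapping class groups}
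\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two hierarchically quasiconvex subgroups in ping-pong position generate a hierarchically quasiconvex amalgam if and only if they fill all squares and have bounded drift. The ping-pong hypothesis is weaker than that of Mangioni's combination theorem, and its threshold depends only on the ambient hierarchically hyperbolic group. We deduce a Gitik-type theorem for hierarchically quasiconvex subgroups, and the full analogue of Gitik's theorem for strongly quasiconvex ones.

For two geometric subgroups of a mapping class group, we determine exactly when finite-index subgroups generate an amalgam, and exactly when this amalgam can be hierarchically quasiconvex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two subgroups $A,B$ of a group $G$, with intersection $C$, determine a homomorphism $A*_CB\to G$. If it is injective we write $\langle A,B\rangle\cong A*_CB$, and say that $A$ and $B$ \emph{amalgamate}. When $G$ is a hierarchically hyperbolic group (HHG), Mangioni \cite{Man} gave sufficient conditions for this to happen, and further sufficient conditions for the amalgam to be hierarchically quasiconvex (HQC). Here we weaken the first set of conditions, and replace the second by a necessary and sufficient one. In the statement below, $E$ is a constant that depends only on the HHG (see Section~\ref{sec:background}).

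\begin{thmintro}\label{thm:A}
Let $(G,\frakS)$ be a HHG, let $A,B\le G$, and let $C=A\cap B$. Assign a non-empty set $\Y(g)\subseteq\frakS$ to each $g\in(A\cup B)-C$. Suppose that the following hold for all $a\in A-C$ and $Y\in\Y(a)$, and also with the roles of $A$ and $B$ exchanged.
\begin{enumerate}[label=(W\arabic*)]
\item The convex hulls of $\pi_Y(B)$ and $\pi_Y(aB)$ are at least $40E$ apart in $\C Y$.
\item $Y$ is not orthogonal to $aY'$, for any $b\in B-C$ and $Y'\in\Y(b)$.
\end{enumerate}
Then $\langle A,B\rangle\cong A*_CB$.
\end{thmintro}

We call $\Y$ a \emph{witness system}. It is \emph{symmetric} if $\Y(g^{-1})=g^{-1}\Y(g)$ for all $g$. In contrast with \cite[Theorem 2.1]{Man}, consecutive witnesses may be nested or equal, and $B$ and $C$ may have unbounded projections to $\C Y$ (see Remark~\ref{rem:compare}).

\subsection*{Preserving convexity}
Following \cite{Man}, HQC subgroups $A,B$ \emph{fill all squares} if there is $T\ge0$ such that, for all orthogonal domains $U,V$,
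\[
\pi_U(A)\subseteq N_T(\pi_U(C))\quad\text{or}\quad\pi_V(B)\subseteq N_T(\pi_V(C)).
\]
Now take a reduced word $g_1\cdots g_k$ in $A*_CB$, with $k\ge1$, and witnesses $Y_j\in\Y(g_j)$. Put $W_j=g_1\cdots g_{j-1}Y_j$. Let $H_1\in\{A,B\}$ be the factor containing $g_1$, and let $H_{k+1}=g_1\cdots g_kF$, where $F$ is the factor not containing $g_k$. We say that $A$ and $B$ have \emph{bounded drift} if there is $R\ge0$ such that, for all these choices,
\[
U\perp W_1,\dots,W_k\quad\Longrightarrow\quad\pi_U(H_{k+1})\subseteq N_R(\pi_U(H_1)).
\]
Our main result is the following.

\begin{thmintro}\label{thm:B}
Let $A,B$ be HQC subgroups of a HHG with a symmetric witness system, and let $H=\langle A,B\rangle\cong A*_CB$.
\begin{enumerate}
\item If $A$ and $B$ fill all squares, then $H$ is undistorted.
\item $H$ is HQC if and only if $A$ and $B$ fill all squares and have bounded drift.
\end{enumerate}
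\end{thmintro}

In \cite[Theorem 4.19]{Man}, quasiconvexity of $H$ is obtained under a stronger hypothesis on drift (Remark~\ref{rem:nodrift}), and for witnesses longer than a threshold that depends on the quasiconvexity gauge $\kappa$ of $A$ and $B$. Removing this dependence matters. A $\kappa$-HQC subgroup is generated by elements of length bounded in terms of $\kappa$, so making all witnesses longer forces $\kappa$ to grow.

Since our threshold is fixed, witnesses can be replaced by a purely metric hypothesis. Let $A'\le A$ and $B'\le B$, and put $C'=A'\cap B'$. The pair $(A',B')$ is \emph{$D$-deep} if $d(C,gC)\ge D$ for all $g\in(A'\cup B')-C'$. When $C'=C$, this just says that all elements of $(A'\cup B')-C$ have length at least $D$.

\begin{thmintro}\label{thm:C}
Let $A,B$ be HQC subgroups of a HHG that fill all squares. There is $D>0$ such that every $D$-deep pair $(A',B')$ has a symmetric witness system, and hence amalgamates. If $A'$ and $B'$ are HQC, then $A'*_{C'}B'$ is undistorted, and it is HQC if and only if $A'$ and $B'$ have bounded drift.

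Conversely, if two HQC subgroups have finite-index subgroups that generate a HQC amalgam, then they fill all squares.
\end{thmintro}

If $C$ is separable in $A$ and in $B$, there are arbitrarily deep pairs of finite-index subgroups with $C'=C$. If one subgroup is strongly quasiconvex (that is, Morse), no further hypothesis is needed.

\begin{thmintro}\label{thm:D}
Let $A$ be a strongly quasiconvex subgroup of a HHG, and let $B$ be a HQC subgroup. There is $D>0$ such that every $D$-deep pair $(A',B')$ amalgamates. The amalgam is HQC if $A'$ and $B'$ are HQC, and strongly quasiconvex if $A'$ and $B'$ are strongly quasiconvex.
\end{thmintro}

\subsection*{Amalgamation of geometric subgroups}
Let $S$ be a connected, orientable surface of finite type, without boundary and of complexity at least $2$. In $\Mod(S)$, filling all squares is necessary even for amalgamation alone.

\begin{thmintro}\label{thm:E}
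Let $A,B\le\Mod(S)$ be HQC, with $A\cap B$ separable in both. Then $A$ and $B$ have finite-index subgroups that amalgamate if and only if they fill all squares.
\end{thmintro}

For an essential subsurface $\Sigma$, possibly disconnected and possibly with annular components, let $\Mod(\Sigma)\le\Mod(S)$ be the group of mapping classes supported on $\Sigma$. Let $\Cur(\Sigma)$ be the set of curves of $S$ that can be isotoped into $\Sigma$, boundary curves included.

\begin{thmintro}\label{thm:F}
Let $\Sigma,\Sigma'\subseteq S$ be essential subsurfaces.
\begin{enumerate}
\item $\Mod(\Sigma)$ and $\Mod(\Sigma')$ have finite-index subgroups that amalgamate if and only if
\begin{itemize}
\item[$(*)$] every $\alpha\in\Cur(\Sigma)-\Cur(\Sigma')$ crosses every $\beta\in\Cur(\Sigma')-\Cur(\Sigma)$.
\end{itemize}
In this case the subgroups can be chosen to contain $\Mod(\Sigma)\cap\Mod(\Sigma')$ and to generate an undistorted subgroup.
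\item They have finite-index subgroups that generate a HQC amalgam if and only if $(*)$ holds and
\begin{itemize}
\item[$(**)$] for all such $\alpha,\beta$, each boundary curve of the subsurface filled by $\alpha\cup\beta$ lies in $\Cur(\Sigma)\cap\Cur(\Sigma')$.
\end{itemize}
In this case every sufficiently deep pair of finite-index subgroups does so.
\end{enumerate}
\end{thmintro}

For example, twists about two crossing curves that do not fill $S$ satisfy $(*)$ but not $(**)$. Drift is therefore an obstruction that can persist in all finite-index subgroups.

\subsection*{Comparison with the literature}
The closest work is \cite{Man}, from which we take the ideas of witness domains, of filling squares and of drift. Theorem~\ref{thm:F}(1) replaces the hypothesis of \cite[Theorem 3.2]{Man}, namely distance at least $4$ in the curve graph of the complement of the common boundary, by the optimal one. It also allows the subsurfaces to share non-annular pieces.

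Theorems~\ref{thm:C} and~\ref{thm:D} are modelled on Gitik's theorem for hyperbolic groups \cite{Git}, which has versions for hyperbolic manifolds \cite{BC}, for relatively hyperbolic groups \cite{MPS} and for stable subgroups \cite{RST22}. Theorem~\ref{thm:D} answers \cite[Question 1]{RST23} for HHGs in the form Gitik's theorem takes, whereas the answer in \cite[Theorem 5.4]{Man} assumes that witnesses are given. Free products of reducible subgroups that are far apart in the curve graph are constructed in \cite{Loa,ABDHMW}. Subgroups generated by large powers of elements are studied in \cite{Kob,CLM,OP}.

Three limitations should be noted. Outside mapping class groups, we prove that filling all squares is necessary for a HQC amalgam, but not that it is necessary for amalgamation alone. Theorem~\ref{thm:A} concerns two subgroups of a HHG, while \cite[Theorem 2.1]{Man} also allows more subgroups and non-hyperbolic coordinate spaces. Finally, unlike \cite{Man}, we only treat surfaces $S$ without boundary.

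\subsection*{Outline}
Section~\ref{sec:background} collects background and a lemma on quadruples of points that drives the paper. Theorem~\ref{thm:A} is proved in Section~\ref{sec:amalgam}, and Theorem~\ref{thm:B} in Section~\ref{sec:hqc}. Section~\ref{sec:deep} treats deep subgroups, and Section~\ref{sec:mcg} treats mapping class groups.

\section{Background on hierarchical hyperbolicity}\label{sec:background}

\subsection{Conventions}
We refer to \cite{BHS19} for the definition of a HHG $(G,\frakS)$, and list what we use. Fix a word metric $d$ on $G$. A \emph{path} is an edge path in the Cayley graph, viewed as its sequence of vertices. As usual, the projections $\pi_U\colon G\to\C U$ are taken to be coarsely surjective and equivariant. Since $G$ acts freely on itself, they can also be taken single-valued. We write $d_U(x,y)$ for the distance between $\pi_U(x)$ and $\pi_U(y)$. Distances between sets are infima.

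Let $[x,y]_U$ be the union of all geodesics from $\pi_U(x)$ to $\pi_U(y)$. The \emph{convex hull} of $\pi_U(Z)$ is $\hull_U(Z)=\bigcup_{x,y\in Z}[x,y]_U$. Put
\[
I_r(x,y)=\{z\in G:\ \pi_U(z)\in N_r([x,y]_U)\text{ for all }U\in\frakS\}.
\]
Two distinct domains are properly nested ($\propnest$), orthogonal ($\perp$) or transverse ($\pitchfork$). If $V\nest U$ and $U\perp W$, then $V\perp W$. Fix $E\ge1$ so large that the following hold.
\begin{enumerate}[label=(H\arabic*)]
\item Each $\pi_U$ is $E$-Lipschitz. Triangles in $\C U$ are $E$-slim. Gromov products satisfy $(u|v)_p\ge\min\{(u|w)_p,(w|v)_p\}-E$, and each geodesic from $u$ to $v$ passes within $(u|v)_p+E$ of $p$.
\item If $V\propnest U$ or $V\pitchfork U$, then $\rho^V_U\subseteq\C U$ has diameter at most $E$. If $[x,y]_U$ is at distance more than $E$ from $\rho^V_U$, then $d_V(x,y)\le3E$.
\item Any $x,y\in G$ are joined by a path in $I_E(x,y)$.
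\item If $U\perp V$ and $x,y\in G$, there is $z\in I_E(x,y)$ with $d_U(z,x)\le E$ and $d_V(z,y)\le E$.
\end{enumerate}
Property (H2) combines the Behrstock inequality with bounded geodesic image, and (H3) is the existence of hierarchy paths \cite[Theorem 4.4]{BHS19}. For (H4), take a partial realisation point $q$ with the two required coordinates, and let $z$ be the coarse median of $x,y,q$ \cite[Theorem 7.3]{BHS19}.

The words \emph{close} and \emph{bounded} refer to constants that may depend on $(G,\frakS)$ and on the subgroups under discussion, but not on the words, points or domains involved.

\subsection{Squares}
Write $\{x,y\}\sep{U}\{z,w\}$ if $[x,y]_U$ and $[z,w]_U$ are more than $4E$ apart. The next lemma is a form of a principle behind the cubulation of hulls in \cite{BHS21}: walls that cross come from orthogonal domains.

\begin{lem}\label{lem:square}
If $\{x,y\}\sep{U}\{z,w\}$ and $\{x,z\}\sep{V}\{y,w\}$, then $U\perp V$.
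\end{lem}

\begin{proof}
Suppose $U=V$. A geodesic from $\pi_U(x)$ to $\pi_U(z)$ lies in the $2E$-neighbourhood of $[x,y]_U\cup[y,w]_U\cup[w,z]_U$, and it avoids that of $[y,w]_U$. By connectedness it has a point within $2E$ of both $[x,y]_U$ and $[z,w]_U$, a contradiction.

Suppose $V\propnest U$ or $V\pitchfork U$. One of $[x,y]_U$ and $[z,w]_U$ is at distance more than $E$ from $\rho^V_U$. By (H2), $d_V(x,y)\le3E$ or $d_V(z,w)\le3E$. Either inequality contradicts the second hypothesis. The case $U\propnest V$ is symmetric.
\end{proof}

\subsection{Quasiconvexity}
A set $Z\subseteq G$ is \emph{$\kappa$-HQC} if each $\pi_U(Z)$ is $\kappa(0)$-quasiconvex and $Z$ has the \emph{realisation property}: if $d_U(x,Z)\le r$ for all $U$, then $d(x,Z)\le\kappa(r)$. We use the following known facts.
\begin{enumerate}[label=(Q\arabic*)]
\item $Z$ is HQC if and only if for every $r$ there is $r'$ with $I_r(x,y)\subseteq N_{r'}(Z)$ for all $x,y\in Z$. One direction follows from the definition, and the other from \cite[Proposition 5.7]{RST23}. By (H3), HQC subgroups are finitely generated and undistorted.
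\item A HQC set $Z$ has a coarsely Lipschitz coarse retraction $\gate_Z\colon G\to Z$, the \emph{gate}, such that $\pi_U(\gate_Z(x))$ is close to the closest point projection of $\pi_U(x)$ to $\pi_U(Z)$ \cite[Lemma 5.5]{BHS19}. If $Z'\subseteq Z$ is also HQC, it follows that $\gate_{Z'}\circ\gate_Z$ is close to $\gate_{Z'}$.
\item If $A,B$ are subgroups and $C=A\cap B$, then $N_r(A)\cap N_r(B)$ lies in a bounded neighbourhood of $C$ for every $r$ \cite[Lemma 4.5]{HW}. If $A,B$ are HQC, then so is $C$, and $\gate_A(B)$ and $\gate_B(A)$ are close to $C$ \cite[Lemma 4.9]{Man}. Hence there is $K$ such that $d_U(a,C)\le d_U(a,B)+K$ for all $a\in A$ and $U\in\frakS$.
\item $Z$ is strongly quasiconvex if and only if it is HQC and has the \emph{$\Theta$-dichotomy} for some $\Theta$: if $U\perp V$ and $\diam\pi_U(Z)\ge\Theta$, then $\pi_V(Z)$ is $\Theta$-dense in $\C V$ \cite[Theorem 6.3]{RST23}.
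\end{enumerate}
By (Q3), our definition of filling all squares agrees with \cite[Definition 4.11]{Man}.

\section{Detecting an amalgamated free product}\label{sec:amalgam}

We turn each witness into a thick wall in $G$, in the spirit of the curtains of \cite{PSZ}. We then show that the walls along a reduced word are nested.

\begin{lem}\label{lem:height}
Suppose that $\hull_W(Z_0)$ and $\hull_W(Z_1)$ are at least $40E$ apart. Then there are $\ell\ge40E$ and a \emph{height function} $t\colon G\to[0,\ell]$ such that:
\begin{enumerate}
\item $|t(x)-t(y)|\le d_W(x,y)$ for all $x,y\in G$;
\item $t\le3E$ on $Z_0$, and $t\ge\ell-3E$ on $Z_1$;
\item if $\max\{t(x),t(y)\}+8E<\min\{t(z),t(w)\}$, then $\{x,y\}\sep{W}\{z,w\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $p\in\hull_W(Z_0)$ and $q\in\hull_W(Z_1)$ whose distance $\ell$ is within $E$ of the infimum. On $\C W$ define the $1$-Lipschitz function
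\[
\tau(u)=(u|q)_p=\ell-(u|p)_q,
\]
and let $t=\tau\circ\pi_W$. This gives (1).

If $x\in Z_0$, a geodesic from $\pi_W(x)$ to $p$ lies in $N_E(\hull_W(Z_0))$, so it is at distance at least $\ell-2E$ from $q$. Thus $(\pi_W(x)|p)_q\ge\ell-3E$, that is, $t(x)\le3E$. The other half of (2) is symmetric.

If $u$ lies on a geodesic from $v$ to $v'$, the triangle inequality gives $(u|v)_p\ge(v|v')_p$. Two applications of (H1) then give $\tau(u)\ge\min\{\tau(v),\tau(v')\}-2E$. Exchanging $p$ and $q$ gives $\tau(u)\le\max\{\tau(v),\tau(v')\}+2E$. Since $\tau$ is $1$-Lipschitz, (3) follows.
\end{proof}

\begin{notation}\label{not:word}
Let $A,B$ have a witness system. A \emph{reduced word} is a product $g_1\cdots g_k$, with $k\ge1$, whose letters lie alternately in $A-C$ and $B-C$. Let $F_0,\dots,F_{k+1}$ be the alternating sequence in $\{A,B\}$ with $g_j\in F_j$. Choose $Y_j\in\Y(g_j)$, and put $x_0=1$ and
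\[
x_j=g_1\cdots g_j,\qquad W_j=x_{j-1}Y_j,\qquad C_j=x_jC.
\]
Put $H_0=F_0$, and $H_j=x_{j-1}F_j$ for $1\le j\le k+1$. Thus $x_j\in C_j=H_j\cap H_{j+1}$.

By (W1), there is a height function $t_j\colon G\to[0,\ell_j]$ for $W_j$, with $Z_0=H_{j-1}$ and $Z_1=H_{j+1}$. By (W2), $W_j\not\perp W_{j+1}$. If the system is symmetric, the word can also be read backwards from $x_k$, with the same domains and cosets and with height functions $\ell_j-t_j$.
\end{notation}

\begin{lem}\label{lem:nested}
If $i<j$ and $z\in G$, then $t_i(z)\ge\ell_i-11E$ or $t_j(z)\le11E$.
\end{lem}

\begin{proof}
Since $11E<\ell_m-11E$ for all $m$, it is enough to treat $j=i+1$. If both inequalities fail, Lemma~\ref{lem:height} gives
\[
\{z,x_{i-1}\}\sep{W_i}\{x_{i+1},x_i\}\qquad\text{and}\qquad\{z,x_{i+1}\}\sep{W_{i+1}}\{x_{i-1},x_i\}.
\]
By Lemma~\ref{lem:square}, $W_i\perp W_{i+1}$, a contradiction.
\end{proof}

Together with Lemma~\ref{lem:height}(2), this shows that for $x\in H_i$,
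\begin{equation}\label{eq:sides}
t_j(x)\le11E\ \text{ if }j>i,\qquad t_j(x)\ge\ell_j-11E\ \text{ if }j<i.
\end{equation}

\begin{lem}\label{lem:cross}
Suppose $t_1(z)\le11E$ and $t_k(z')\ge\ell_k-11E$. Every path from $z$ to $z'$ visits, in this order, distinct vertices $z_1,\dots,z_k\ne z$ with $11E<t_j(z_j)<\ell_j-11E$. In particular $d(z,z')\ge k$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:nested}, $t_j(z)\le11E$ and $t_j(z')\ge\ell_j-11E$ for every $j$. Let $z_j$ be the first vertex with $t_j>20E$. As $t_j$ is $E$-Lipschitz, $t_j(z_j)\le21E<\ell_j-11E$. Lemma~\ref{lem:nested} gives $t_j(z_{j+1})\ge\ell_j-11E$, so $z_{j+1}$ comes strictly after $z_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Each element of $A*_CB$ outside $C$ is given by a reduced word. Since $1\in H_0$ and $x_k\in H_{k+1}$, Lemma~\ref{lem:cross} shows that its image satisfies
\begin{equation}\label{eq:length}
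d(1,x_k)\ge k\ge1.\qedhere
\end{equation}
\end{proof}

\begin{rem}\label{rem:compare}
Assume hypotheses (I)--(IV) of \cite[Theorem 2.1]{Man} with $M\ge100E$. After conjugating, the basepoint is $1$. We read these hypotheses with $g^{-1}Y_g$ in the role of $Y_{g^{-1}}$, as the proof of \cite[Claim 2.5]{Man} tacitly does. Then (III) implies (W2). For $a\in A-C$, hypothesis (I) and \cite[Lemma 2.10]{Man} put $\hull_{Y_a}(B)$ and $\hull_{Y_a}(aB)$ in the balls of radius $M/5+7E$ about $\pi_{Y_a}(1)$ and $\pi_{Y_a}(a)$. So (II) implies (W1), and we obtain a symmetric witness system.
\end{rem}

\section{A criterion for hierarchical quasiconvexity}\label{sec:hqc}

Throughout this section $A$ and $B$ are HQC, and $H=\langle A,B\rangle$.

\subsection{Consequences of filling all squares}
The first lemma is part of \cite[Theorem 4.13]{Man}. We include a short proof.

\begin{lem}\label{lem:union}
If $A$ and $B$ fill all squares, then $A\cup B$ is HQC.
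\end{lem}

\begin{proof}
Each $\pi_U(A\cup B)$ is a union of two intersecting quasiconvex sets, hence uniformly quasiconvex. Let $A,B$ be $\kappa$-HQC, and suppose $d_U(z,A\cup B)\le r$ for all $U$. Put $r'=r+1+T+\kappa(0)+4E$.

Suppose that $d_U(z,B)>r'$ and $d_V(z,A)>r'$ for some $U,V$. Choose $a\in A$ and $b\in B$ with $d_U(z,a)\le r+1$ and $d_V(z,b)\le r+1$. Then $\{z,a\}\sep{U}\{b,1\}$ and $\{z,b\}\sep{V}\{a,1\}$, so $U\perp V$. But $d_U(a,C)>T$ and $d_V(b,C)>T$, a contradiction. So the realisation property of $A$ or of $B$ gives $d(z,A\cup B)\le\kappa(r')$.
\end{proof}

Next we show that drift along a single letter is automatically bounded. The proof is a counting argument, and it is the reason why no threshold depending on $A$ and $B$ is needed.

\begin{lem}\label{lem:onestep}
Suppose that $A$ and $B$ fill all squares and have a symmetric witness system. There is $R_1$ such that, in Notation~\ref{not:word}, $U\perp W_j$ implies
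\[
\pi_U(H_{j-1})\cup\pi_U(H_{j+1})\subseteq N_{R_1}(\pi_U(H_j)).
\]
\end{lem}

\begin{proof}
Up to translating, reading backwards, and exchanging $A$ and $B$, we must bound $d_U(a,B)$ when $a\in A$, $g\in B-C$, $W\in\Y(g)$ and $U\perp W$. Let $t\colon G\to[0,\ell]$ be a height function for $W$, small on $A$ and large on $gA$.

By (H4), choose $z\in I_E(a,g)$ with $d_U(z,a)\le E$ and $d_W(z,g)\le E$. Let $\gamma$ be a path from $z$ to $g$ in $I_E(z,g)$. Each $w\in\gamma$ has $d_W(w,g)\le2E$, so $t(w)\ge\ell-5E$. Moreover $\gamma\subseteq I_{4E}(a,g)$. By Lemma~\ref{lem:union} and (Q1), $\gamma\subseteq N_r(A\cup B)$ for an integer $r$ depending only on $A$ and $B$.

\begin{claim}\label{claim:count}
If $w,w'\in\gamma$ and $w=a'w'$ with $a'\in A$, then $a'\in C$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:count}]
Otherwise $g^{-1}a'g$ is a reduced word. By symmetry of the system, we can take $W_1=g^{-1}W$ and $W_3=g^{-1}a'W$, with height functions
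\[
t_1(x)=\ell-t(gx),\qquad t_3(x)=t((a')^{-1}gx).
\]
The point $x=g^{-1}w$ has $t_1(x)=\ell-t(w)\le5E$ and $t_3(x)=t(w')\ge\ell-5E$. This contradicts Lemma~\ref{lem:nested}.
\end{proof}

Let $N$ be the cardinality of a ball of radius $r$ in $G$. Each $w\in\gamma$ with $d(w,B)>r$ can be written as $a_wu_w$, with $a_w\in A$ and $d(1,u_w)\le r$. If $u_w=u_{w'}$, then $w\in Cw'$ by the claim, so $d(w,B)=d(w',B)$. Hence $d(\cdot,B)$ takes at most $N$ values greater than $r$ on $\gamma$. This function changes by at most $1$ along each edge, and it vanishes at $g$. Therefore $d(z,B)\le r+N$, and $d_U(a,B)\le E(r+N+1)$.
\end{proof}

\begin{rem}\label{rem:nodrift}
The ``no drift'' condition of \cite[Definition 4.18]{Man} says that, if $U\perp W_1,W_2$, then $\pi_U(H_1)$ or $\pi_U(H_2)$ is uniformly dense in $\C U$. By Lemma~\ref{lem:onestep}, $\pi_U(H_1)$ is then uniformly dense in both cases. The same lemma deals with words of length one. So, for subgroups as in that lemma, no drift implies bounded drift.
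\end{rem}

\subsection{Undistortion}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Fix a reduced word, with Notation~\ref{not:word}.

\begin{claim}\label{claim:gate}
If $t_j(z)<\ell_j-11E$, then $\gate_{H_{j+1}}(z)$ is close to $\gate_{C_j}(z)$. If $t_j(z)>11E$, then $\gate_{H_{j-1}}(z)$ is close to $\gate_{C_{j-1}}(z)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:gate}]
The two statements are symmetric, so we prove the first. Let $y=\gate_{H_{j+1}}(z)$. We bound $d_U(y,H_j)$ for each $U$. If $U\perp W_j$, use Lemma~\ref{lem:onestep}.

Otherwise, note that $\{z,x_{j-1}\}\sep{W_j}\{y,x_j\}$. By Lemma~\ref{lem:square}, some $u\in[z,y]_U$ is close to $[x_{j-1},x_j]_U$, and hence to $\pi_U(H_j)$. The point $\pi_U(y)$ is coarsely the projection of $u$ to $\pi_U(H_{j+1})$, so it is close to a geodesic from $u$ to $\pi_U(x_j)$. That geodesic is close to the quasiconvex set $\pi_U(H_j)$.

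By realisation $y$ is close to $H_j$, and so to $C_j$ by (Q3). By (Q2) it is close to $\gate_{C_j}(z)$.
\end{proof}

Apply Lemma~\ref{lem:cross} to a geodesic from $z_0=1$ to $z_{k+1}=x_k$, obtaining $z_1,\dots,z_k$. Put $c_0=1$, and $c_j=\gate_{C_j}(z_j)$ for $1\le j\le k$. By the claim, $\gate_{H_j}(z_{j-1})$ is close to $c_{j-1}$, and $\gate_{H_j}(z_{j+1})$ is close to $\gate_{C_j}(z_{j+1})$. (These statements are trivial for $j=1$ and $j=k$ respectively.) Gates are coarsely Lipschitz, so there is a uniform $K$ with
\[
d(c_{j-1},c_j)\le K\,d(z_{j-1},z_{j+1})+K,\qquad d(c_k,x_k)\le K\,d(z_k,z_{k+1})+K.
\]
Thus $x_k$ is the product of the elements $c_{j-1}^{-1}c_j\in F_j$ and $c_k^{-1}x_k\in C$, whose lengths add up to at most $3K\,d(1,x_k)+K(k+1)$. By \eqref{eq:length}, this is linear in $d(1,x_k)$. Since $A$ and $B$ are undistorted, so is $H$.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2), ``if'']
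By (Q1), it is enough to bound $d(z,H)$ in terms of $r$ when $h\in H$ and $z\in I_r(1,h)$. This is clear if $h\in C$, so let $h=x_k$ be given by a reduced word.

By Lemma~\ref{lem:nested}, the indices $j$ with $t_j(z)>20E$ form an initial segment $\{1,\dots,l\}$, where $0\le l\le k$. Lemma~\ref{lem:height} and \eqref{eq:sides} give
\begin{equation}\label{eq:split}
\begin{aligned}
\{1,x_{j-1}\}&\sep{W_j}\{z,x_j\}&&\text{for }j\le l,\\
\{z,x_{j-1}\}&\sep{W_j}\{x_k,x_j\}&&\text{for }j>l.
\end{aligned}
\end{equation}

Fix a domain $U$. Let $j>l$ be the least index with $W_j\not\perp U$, and let $j=k+1$ if there is none. We claim that $[z,x_k]_U$ passes close to $\pi_U(H_j)$. If $j=k+1$, this holds because $x_k\in H_{k+1}$. If $j\le k$, then \eqref{eq:split} and Lemma~\ref{lem:square} show that $[z,x_k]_U$ is within $4E$ of $[x_{j-1},x_j]_U$, which is close to $\pi_U(H_j)$.

If $j>l+1$, bounded drift for the subword $g_{l+1}\cdots g_{j-1}$ gives $\pi_U(H_j)\subseteq N_R(\pi_U(H_{l+1}))$. So in all cases some $u'\in[z,x_k]_U$ is close to $\pi_U(H_{l+1})$. Reading the word backwards, we likewise find $u\in[1,z]_U$ close to $\pi_U(H_l)$.

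Gromov products do not increase when the endpoints slide towards the basepoint along geodesics. Hence
\[
(u|u')_{\pi_U(z)}\le(\pi_U(1)|\pi_U(x_k))_{\pi_U(z)}\le r,
\]
and $\pi_U(z)$ is within $r+E$ of a geodesic from $u$ to $u'$. The set $H_l\cup H_{l+1}=x_l(A\cup B)$ is HQC by Lemma~\ref{lem:union}. So $d_U(z,H_l\cup H_{l+1})$ is bounded in terms of $r$, independently of $U$, and realisation bounds $d(z,H_l\cup H_{l+1})$.
\end{proof}

\subsection{Necessity}
If $A$ and $B$ amalgamate, then $H-C$ is the disjoint union of two \emph{branches}: the elements whose reduced words begin in $A$, and those whose reduced words begin in $B$. Elements of $C$ lie in no branch. The next lemma does not use witnesses.

\begin{lem}\label{lem:branch}
Suppose that $A$ and $B$ amalgamate and that $H$ is HQC. There is $R_2$ such that, whenever $x,y\in H$ do not lie in a common branch:
\begin{enumerate}
\item $[x,y]_U$ is within $R_2$ of $\pi_U(C)$ for every $U$;
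\item if $U\perp V$, then $d_U(x,C)\le R_2$ or $d_V(y,C)\le R_2$.
\end{enumerate}
In particular, $A$ and $B$ fill all squares.
\end{lem}

\begin{proof}
(1) A path from $x$ to $y$ in $I_E(x,y)$ stays close to $H$. It is therefore shadowed by a sequence in $H$, from $x$ to $y$, whose steps lie in a fixed finite subset of $H$. Write each of these steps as a product of elements of $A\cup B$. We get a sequence, still close to the path, whose consecutive terms differ by right multiplication by an element of $A\cup B$. Such a multiplication never takes one branch into the other, so some term lies in $C$.

(2) By (H4) and (Q1), there is $z'\in H$ with $d_U(z',x)$ and $d_V(z',y)$ bounded. It cannot share a branch with both $x$ and $y$. Apply (1) to $x,z'$ in $\C U$, or to $y,z'$ in $\C V$, and enlarge $R_2$.

For the last statement, apply (2) to all $x\in A$ and $y\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2), ``only if'']
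By Lemma~\ref{lem:branch}, $A$ and $B$ fill all squares, so Lemma~\ref{lem:onestep} applies. Choose an integer $r$ such that $I_E(x,y)\subseteq N_r(H)$ for all $x,y\in H$, and put $m=r+1$.

Take a reduced word, a domain $U\perp W_1,\dots,W_k$, and a point $y\in H_{k+1}$. It suffices to show that $\pi_U(y)$ is close to $\pi_U(H_j)$ for some $1\le j\le\min\{m,k+1\}$. Indeed, fewer than $m$ applications of Lemma~\ref{lem:onestep} then bound $d_U(y,H_1)$. If $k<m$ we take $j=k+1$, so assume $k\ge m$.

Choose $z\in I_E(y,1)$ with $d_U(z,y)\le E$ and $d_{W_1}(z,1)\le E$. Then $t_1(z)\le4E$. Choose $z'\in H$ with $d(z,z')\le r$.

The element $x_m^{-1}y$ lies in $C$ or in the branch of words beginning in $F_{m+1}$. Suppose that $x_m^{-1}z'$ lies in that branch. Then $z'$ is given by a reduced word extending $g_1\cdots g_m$, so $t_m(z')\ge\ell_m-11E$ by \eqref{eq:sides}. Lemma~\ref{lem:cross} gives $d(z,z')\ge m>r$, a contradiction.

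So $x_m^{-1}y$ and $x_m^{-1}z'$ do not lie in a common branch. By Lemma~\ref{lem:branch}(1), $[z',y]_U$ passes close to $\pi_U(C_m)$. Since $d_U(z',y)\le(r+1)E$ and $C_m\subseteq H_m$, we can take $j=m$.
\end{proof}

\section{Deep subgroups and strong quasiconvexity}\label{sec:deep}

\subsection{Witnesses for deep subgroups}
We now apply Notation~\ref{not:word} to a pair $A'\le A$, $B'\le B$. We write $\widehat H_j$ for the corresponding coset of $A$ or $B$, which contains $H_j$.

\begin{prop}\label{prop:deep}
Let $A,B$ be HQC subgroups that fill all squares. There is $K$ such that, for every sufficiently large $M$, there is $D>0$ with the following property. For every $D$-deep pair $(A',B')$, the sets
\[
\Y(g)=\{Y\in\frakS:\ d_Y(C,gC)\ge M\}
\]
form a symmetric witness system, and
\begin{equation}\label{eq:far}
d_{W_j}(\widehat H_{j-1},\widehat H_{j+1})\ge M-K.
\end{equation}
If $A'$ and $B'$ are HQC, then they fill all squares.
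\end{prop}

\begin{proof}
Until the last paragraph, all constants depend only on $A$, $B$ and $(G,\frakS)$. Symmetry is clear.

\emph{Witnesses exist.} Suppose that $d_Y(C,gC)<M$ for all $Y$, and let $y=\gate_{gC}(1)$. For each $Y$, choose a point of $\pi_Y(gC)$ within $M$ of $\pi_Y(C)$. Then $\pi_Y(y)$ is close to a geodesic from $\pi_Y(1)$ to that point. So $d_Y(y,C)$ is bounded in terms of $M$, and by realisation so is $d(C,gC)$. Take $D$ larger than this bound.

\emph{Condition (W1).} Let $g\in A$. Closest point projection to the quasiconvex set $\pi_Y(A)$ increases distances by at most an additive constant. By (Q2) and (Q3), it sends $\pi_Y(B)$ close to $\pi_Y(C)$, and $\pi_Y(gB)$ close to $\pi_Y(gC)$. Hence $d_Y(B,gB)\ge d_Y(C,gC)-K$ for a uniform $K$. The same holds with $A$ and $B$ exchanged, which proves \eqref{eq:far}. The hulls of $\pi_Y(B')$ and $\pi_Y(gB')$ are close to $\pi_Y(B)$ and $\pi_Y(gB)$, so (W1) holds when $M$ is large.

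\emph{Condition (W2).} Let $a\in A'-C'$, $b\in B'-C'$, $Y\in\Y(a)$ and $Y'\in\Y(b)$. Then $d_{a^{-1}Y}(a^{-1},C)\ge M$ and $d_{Y'}(b,C)\ge M$. If $M>T$, filling all squares forbids $a^{-1}Y\perp Y'$.

\emph{Squares.} Since $D>0$, we have $A'\cap C=C'=B'\cap C$. If $\pi_U(A)\subseteq N_T(\pi_U(C))$, then (Q3), applied to $A'$ and $C$, shows that $\pi_U(A')$ is close to $\pi_U(C')$. The same holds for $B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The first part follows from Proposition~\ref{prop:deep} and Theorems~\ref{thm:A} and~\ref{thm:B}. For the converse, the finite-index subgroups fill all squares by Lemma~\ref{lem:branch}. They are at finite Hausdorff distance from $A$ and $B$, and their intersection lies in $C$. So $A$ and $B$ fill all squares too.
\end{proof}

\begin{rem}\label{rem:separable}
If $C$ is separable in $A$, there is a finite-index subgroup $A'\le A$ that contains $C$ and avoids the finitely many elements of $A-C$ of length less than $D$. If $C$ is also separable in $B$, choose $B'$ in the same way. Then $(A',B')$ is $D$-deep and $C'=C$.
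\end{rem}

\subsection{Strongly quasiconvex subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $A$ have the $\Theta$-dichotomy, and let $U\perp V$. Either $\diam\pi_U(A)<\Theta$, or $\pi_V(B)\subseteq N_\Theta(\pi_V(A))$. In the second case $\pi_V(B)$ is close to $\pi_V(C)$ by (Q3). So $A$ and $B$ fill all squares. Apply Proposition~\ref{prop:deep} with $M>\Theta+K$. Every $D$-deep pair then amalgamates.

\begin{claim}\label{claim:small}
If $U\perp W_j,W_{j+1}$, then $\diam\C U\le3\Theta$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:small}]
Write $\{j,j+1\}=\{i,i'\}$, where $\widehat H_i$ is a coset of $A$. Since $\diam\pi_{W_i}(\widehat H_i)\ge M$, the set $\pi_U(\widehat H_i)$ is $\Theta$-dense. By \eqref{eq:far}, the set $\pi_{W_{i'}}(\widehat H_i)$ is not $\Theta$-dense, so $\diam\pi_U(\widehat H_i)<\Theta$.
\end{proof}

If $A'$ and $B'$ are HQC, the claim and Lemma~\ref{lem:onestep} give bounded drift. So $H=\langle A',B'\rangle$ is HQC by Theorem~\ref{thm:B}.

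Now suppose that $A'$ and $B'$ are strongly quasiconvex, with the $\Theta'$-dichotomy for some $\Theta'\ge3\Theta$. We check the dichotomy for $H$, following the plan of \cite[Section 5]{Man}. Let $U\perp V$, and suppose that $\pi_V(H)$ is not $\Theta'$-dense. Then $\diam\C V>3\Theta$, and every coset of $A'$ or $B'$ in $H$ projects to a set of diameter less than $\Theta'$ in $\C U$. It suffices to show that $d_U(1,x_k)\le4\Theta'+6E$ for every reduced word.

Suppose not, and let $j$ be least with $d_U(1,x_{j-1})>\Theta'+3E$. Consecutive points $x_i$ are less than $\Theta'$ apart in $\C U$. Hence $j+1<k$, and for $i\in\{j,j+1\}$ we have
\[
d_U(1,x_{i-1})>3E\qquad\text{and}\qquad d_U(x_i,x_k)>3E.
\]
We also have $\{1,x_{i-1}\}\sep{W_i}\{x_i,x_k\}$, by \eqref{eq:sides}. If $\rho^U_{W_i}$ were defined, (H2) would contradict one of the two inequalities. So each of $W_j,W_{j+1}$ is nested in $U$ or orthogonal to $U$.

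If one is nested and the other is orthogonal, then $W_j\perp W_{j+1}$, contrary to (W2). If both are orthogonal to $U$, the claim gives $\diam\C U\le3\Theta$. If both are nested in $U$, they are orthogonal to $V$, and the claim gives $\diam\C V\le3\Theta$. Each case is a contradiction, so $H$ is strongly quasiconvex by (Q4).
\end{proof}

\section{Amalgamation in mapping class groups}\label{sec:mcg}

\subsection{Notation and setting}
We give $\Mod(S)$ its standard structure \cite[Theorem 11.1]{BHS19}, in which $\pi_Y(g)$ is the subsurface projection of the $g$-translate of a base marking \cite{MM}. Disconnected domains have uniformly bounded curve graphs, so we only need to consider connected ones. We identify an annular domain with its core.

Curves are essential and non-peripheral, and two curves \emph{cross} if their intersection number is positive. A curve \emph{meets} a domain $Y$ if it has non-empty projection to $\C Y$, or equivalently if it crosses some curve in $\Cur(Y)$. A subsurface $\Sigma$ \emph{carries} $Y$ if $\Cur(Y)\subseteq\Cur(\Sigma)$. Let $\Sigma^\perp$ be the set of curves that cross no curve in $\Cur(\Sigma)$. If $\Sigma$ is the subsurface filled by a family of curves, then every curve that crosses no member of the family lies in $\Sigma^\perp$.

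We use the following standard facts; see \cite{MM} and \cite[Section 3]{BKMM} for the first three.
\begin{enumerate}[label=(M\arabic*)]
\item $\Mod(\Sigma)$ is HQC. Its projection to $\C Y$ is uniformly dense if $\Sigma$ carries $Y$, and uniformly bounded otherwise. In particular, a non-trivial power of a Dehn twist $T_\alpha$ lies in $\Mod(\Sigma)$ if and only if $\alpha\in\Cur(\Sigma)$.
\item $\Mod(\Sigma)$ fixes each curve in $\Sigma^\perp$. There is a finite set $\Delta(\Sigma)\subseteq\Sigma^\perp$ such that each domain not carried by $\Sigma$ is met by a curve in $\Delta(\Sigma)$: take $\partial\Sigma$ together with curves filling the complementary components. If $h$ fixes a curve $\delta$ that meets $Y$, then $d_Y(1,h)$ is bounded in terms of $\delta$ alone.
\item For each $K$, only finitely many curves $\gamma$ satisfy $d_Y(1,\gamma)\le K$ for all $Y$ met by $\gamma$.
\item $\Mod(\Sigma)$ is separable in $\Mod(S)$ \cite[Theorem 1.5]{LM}.
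\end{enumerate}

\subsection{Hierarchically quasiconvex subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
If $A$ and $B$ fill all squares, apply Theorem~\ref{thm:C} and Remark~\ref{rem:separable}. Suppose that they do not. We shall find commuting subgroups of $A$ and $B$, neither of which is virtually contained in $C$.

By (H4), there are domains $U_n\perp V_n$ and points $q_n$ such that $d_{U_n}(q_n,A)\le E$ and $d_{V_n}(q_n,B)\le E$, while $d_{U_n}(q_n,C)$ and $d_{V_n}(q_n,C)$ tend to infinity. After translating by elements of $C$, we can assume that $\gate_C(q_n)$ is close to $1$. Let $a_n=\gate_A(q_n)$ and $b_n=\gate_B(q_n)$. Then $d(a_n,C)$ and $d(b_n,C)$ tend to infinity.

By (Q2), $\gate_C(a_n)$ is close to $1$, so $d_Y(a_n,1)$ exceeds $d_Y(a_n,C)$ by at most a constant. Closest point projection to $\pi_Y(A)$ sends $[q_n,a_n]_Y$ close to $\pi_Y(a_n)$. By (Q3), it sends $[b_n,1]_Y$ close to $\pi_Y(C)$. Hence there is $M>3E$, independent of $n$, such that
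\[
d_Y(1,a_n)\ge M\ \Longrightarrow\ \{q_n,a_n\}\sep{Y}\{b_n,1\},
\]
and likewise with $a_n$ and $b_n$ exchanged. Let $\mathcal U_n$ be the set of domains $Y$ with $d_Y(1,a_n)\ge M$, and define $\mathcal V_n$ in the same way using $b_n$. By Lemma~\ref{lem:square}, each member of $\mathcal U_n$ is orthogonal to each member of $\mathcal V_n$. So the subsurfaces $\Sigma_n$ and $\Sigma_n'$ filled by these two families can be realised disjointly.

\begin{claim}\label{claim:finite}
There are only finitely many possibilities for $\Sigma_n$, and likewise for $\Sigma_n'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:finite}]
Let $\gamma$ be a boundary curve of $\Sigma_n$, and let $Y'$ be a domain met by $\gamma$. Then $\Sigma_n$ does not carry $Y'$. So $d_{Y'}(1,a_n)<M$, and $Y'$ is not nested in any member of $\mathcal U_n$. Some curve of $Y'$ crosses $\gamma$, so some $Y\in\mathcal U_n$ is not orthogonal to $Y'$. Thus $\rho^Y_{Y'}=\pi_{Y'}(\partial Y)$ is defined.

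As $d_Y(1,a_n)>3E$, (H2) shows that $\rho^Y_{Y'}$ is within $E$ of $[1,a_n]_{Y'}$. Since $\gamma$ does not cross $\partial Y$, the distance $d_{Y'}(1,\gamma)$ is bounded. Now apply (M3).
\end{proof}

Pass to a subsequence on which $\Sigma_n=\Sigma$ and $\Sigma_n'=\Sigma'$. We have $d_Y(1,a_n)<M$ for every $Y$ not carried by $\Sigma$. By (M1) and realisation, $a_n$ is close to $\Mod(\Sigma)$. By (Q3), it is close to $P=A\cap\Mod(\Sigma)$. As $d(a_n,C)\to\infty$, no finite-index subgroup of $P$ lies in $C$. The same holds for $Q=B\cap\Mod(\Sigma')$.

Given finite-index subgroups $A'\le A$ and $B'\le B$, choose $p\in(P\cap A')-C$ and $q\in(Q\cap B')-C$. These elements have disjoint supports. So the reduced word $pqp^{-1}q^{-1}$ is trivial in $\Mod(S)$, and $A'$ and $B'$ do not amalgamate.
\end{proof}

\subsection{Geometric subgroups}
The next lemma is the familiar positivity of fractional Dehn twist coefficients, as in \cite{SW,HKM}.

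\begin{lem}\label{lem:twist}
Let $\alpha,\beta$ be crossing curves, and let $\gamma$ be a boundary curve of the subsurface they fill. If $n\ge1$ and $h=T_\beta^nT_\alpha^n$, then $d_\gamma(1,h^m)\to\infty$ as $m\to\infty$.
\end{lem}

\begin{proof}
Take geodesic representatives in a hyperbolic metric, and a lift $\tilde\gamma\subset\mathbb H^2$ of $\gamma$. Lift $T_\alpha$ and $T_\beta$ so that they fix $\tilde\gamma$ pointwise. The lifts act on the two components of $\partial\mathbb H^2-\partial\tilde\gamma$, commuting with the deck translation along $\tilde\gamma$. As seen from $\tilde\gamma$, both lifts move every point weakly in the same direction, say to the left. The motion is strict at each point separated from $\tilde\gamma$ by a lift of the twisting curve \cite{SW}.

On at least one side, $\gamma$ cobounds an annulus with a closed path made of arcs of $\alpha$ and $\beta$. On that side, every geodesic ray perpendicular to $\tilde\gamma$ crosses a lift of $\alpha$ or $\beta$. So the lift of $h$ has no fixed point in the corresponding component, and its translation number there is non-zero. On the other side the translation number is zero, or points in the opposite direction along $\tilde\gamma$. Hence $h^m$ twists any arc crossing the annular cover of $\gamma$ by an amount that grows linearly in $m$.
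\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Let $A=\Mod(\Sigma)$, $B=\Mod(\Sigma')$ and $C=A\cap B$. Call a curve \emph{private} to one of the two subsurfaces if it lies in that subsurface but not in the other.

\medskip
\textbf{Part (1).} If $(*)$ fails for $\alpha$ and $\beta$, then $T_\alpha$ and $T_\beta$ commute. By (M1), neither has a non-trivial power in $C$. So no finite-index subgroups amalgamate.

Assume $(*)$. By (M1) and (Q3), $\pi_Y(A)$ is close to $\pi_Y(C)$ unless $Y$ is carried by $\Sigma$ and not by $\Sigma'$. In that case $\Cur(Y)$ contains a curve private to $\Sigma$. The same holds for $B$. Curves in orthogonal domains do not cross, so $(*)$ implies that $A$ and $B$ fill all squares. By (M4), $C$ is separable. Now apply Theorem~\ref{thm:C} and Remark~\ref{rem:separable}.

\medskip
\textbf{Necessity of $(**)$.} Assume $(*)$, and suppose that $(**)$ fails for $\alpha,\beta$ and a boundary curve $\gamma$. Since $\gamma$ crosses neither $\alpha$ nor $\beta$, it is not private, so it lies in neither subsurface. By (M1), $\pi_\alpha(C)$ and $\pi_\gamma(C)$ are bounded.

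Suppose that finite-index subgroups $A',B'$ generate a HQC amalgam, and let $R_2$ be the constant of Lemma~\ref{lem:branch} for this pair. Choose $n\ge1$ with $T_\alpha^n\in A'$, $T_\beta^n\in B'$ and $d_\alpha(T_\alpha^n,C')>R_2$. For each $m\ge1$, the elements $T_\alpha^n$ and $(T_\beta^nT_\alpha^n)^m$ lie in different branches. As $\alpha\perp\gamma$, Lemma~\ref{lem:branch}(2) gives $d_\gamma((T_\beta^nT_\alpha^n)^m,C')\le R_2$ for all $m$. This contradicts Lemma~\ref{lem:twist}.

\medskip
\textbf{Sufficiency of $(**)$.} Assume $(*)$ and $(**)$. Let $(A',B')$ be a $D$-deep pair of finite-index subgroups, with the witness system of Proposition~\ref{prop:deep} for a large $M$. By Theorem~\ref{thm:B}, it is enough to bound the drift.

Fix a reduced word. If $\widehat H_j=xA$, put $\Sigma_j=x\Sigma$, and if $\widehat H_j=xB$, put $\Sigma_j=x\Sigma'$. Each pair $\{\Sigma_j,\Sigma_{j+1}\}$ is the translate of $\{\Sigma,\Sigma'\}$ by $x_j$, so it satisfies $(*)$ and $(**)$. For $M$ large, (M1) and \eqref{eq:far} show that $W_j$ is carried by $\Sigma_j$, and by neither $\Sigma_{j-1}$ nor $\Sigma_{j+1}$.

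Let $Y\perp W_1,\dots,W_k$. If $\Sigma_1$ carries $Y$, then $\pi_Y(H_1)$ is uniformly dense, and there is nothing to prove. Otherwise choose a curve $\delta\in\Delta(\Sigma_1)$ that meets $Y$.

\begin{claim}\label{claim:delta}
We have $\delta\in\Sigma_j^\perp$ for all $1\le j\le k$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:delta}]
Suppose that $\delta\in\Sigma_j^\perp$ and $j<k$. Choose $\alpha\in\Cur(W_j)-\Cur(\Sigma_{j+1})$ and $\beta\in\Cur(W_{j+1})-\Cur(\Sigma_j)$, and let $\Phi$ be the subsurface they fill. By $(**)$, $\partial\Phi$ lies in both $\Sigma_j$ and $\Sigma_{j+1}$, so $\delta$ does not cross $\partial\Phi$. Neither $\alpha$ nor $\beta$ meets $Y$, so no curve of $\Phi$ meets $Y$. Therefore $\delta$ lies outside $\Phi$ and is not a boundary curve of $\Phi$.

Suppose that $\delta$ crosses a curve of $\Sigma_{j+1}$. We find $\varepsilon\in\Cur(\Sigma_{j+1})$ that crosses $\delta$ and does not cross $\partial\Phi$. If $\delta$ crosses a boundary curve of $\Sigma_{j+1}$, take that curve. Otherwise $\delta$ is non-peripheral in a component of $\Sigma_{j+1}$ cut along $\partial\Phi$, and we choose $\varepsilon$ in that component.

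The curve $\varepsilon$ lies outside $\Phi$, so it does not cross $\alpha$. By $(*)$, it lies in $\Cur(\Sigma_j)$. This contradicts $\delta\in\Sigma_j^\perp$.
\end{proof}

For $f\in F_j$ we have $x_{j-1}fx_{j-1}^{-1}\in\Mod(\Sigma_j)$. By the claim and induction on $j$, every element of $H_1,\dots,H_k$ fixes $\delta$. Since $\delta$ belongs to the finite set $\Delta(\Sigma)\cup\Delta(\Sigma')$, (M2) shows that $\pi_Y(H_k)$ is close to $\pi_Y(1)\in\pi_Y(H_1)$. By Lemma~\ref{lem:onestep}, so is $\pi_Y(H_{k+1})$. Hence the drift is bounded.
\end{proof}

\begin{rem}
Let $\alpha,\beta$ fill a subsurface $\Phi$ whose complement contains a non-peripheral curve $\eta$. Take $\Sigma$ and $\Sigma'$ to be unions of annuli about $\alpha\cup\partial\Phi$ and $\beta\cup\partial\Phi$. Then $(*)$ and $(**)$ hold, so deep finite-index subgroups generate a HQC amalgam. However, $\eta$ is orthogonal to all witnesses, and both subgroups have bounded projection to $\C\eta$. Thus bounded drift is strictly weaker than the no-drift condition of \cite{Man}.
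\end{rem}

\end{document}
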